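\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Exact thresholds for covering random graphs\\ with monochromatic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How dense must a random graph be before, in every $r$-colouring of its edges, $t$ monochromatic trees cover the vertices? Brada\v{c} and Buci\'c placed the threshold between $(\log n/n)^{1/k}$ and $(\log n/n)^{1/(k+1)}$ for an integer $k=k(r,t)$, leaving a gap which is a power of $n$.

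We close this gap for all $t\ge r\ge2$. The threshold is $n^{-a}(\log n)^b$, where $a$ and $b$ are rational numbers determined by an explicit finite system of linear conditions. We obtain this by finding the threshold for $\Gnp$ to have a surjective homomorphism to a fixed graph with loops, which answers a question of Brada\v{c} and Buci\'c. As an application we settle the case they left open for three colours: the threshold for covering with four trees is $n^{-3/10}$, with no logarithmic factor.
\end{abstract}

\section{Introduction}

When can the vertices of an edge-coloured graph be covered by a prescribed number of monochromatic trees? Covering problems of this kind go back to Gerencs\'er and Gy\'arf\'as \cite{GG}, and are surveyed in \cite{Gy}. Write $\tc_r(G)$ for the least $t$ such that, however the edges of $G$ are coloured with $r$ colours, some $t$ monochromatic trees together contain every vertex. The stars at one vertex show that $\tc_r(K_n)\le r$. The assertion that $r-1$ trees suffice is the intersecting case of Ryser's conjecture, to which counterexamples have recently been announced \cite{OAI}.

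The random version of the problem is due to Bal and DeBiasio \cite{BD}. An independent set of size $r$ already forces $r$ trees, so the task is to find the threshold for $\tc_r(\Gnp)\le t$ when $t\ge r$. Kohayakawa, Mota and Schacht \cite{KMS} did this for $r=t=2$. Buci\'c, Kor\'andi and Sudakov \cite{BKS} proved that $\tc_r(\Gnp)$ becomes bounded at $(\log n/n)^{1/r}$, and estimated it for larger $p$. Brada\v{c} and Buci\'c \cite{BB} showed that $(\log n/n)^{1/r}$ is the threshold for every $t\ge r^2$. They also showed that for $r=t=3$ the threshold is $(\log n/n)^{1/4}$, improving a bound of Kohayakawa, Mendon\c{c}a, Mota and Sch\"ulke \cite{KMMS}. More recent work concerns random bipartite graphs \cite{FPS,LY} and graphs of large minimum degree \cite{DP}.

For general $r$ and $t$, the best result we know of is \cite[Theorem 1.3]{BB}. It places the threshold between $(\log n/n)^{1/k}$ and $(\log n/n)^{1/(k+1)}$, where $k=\mathrm{kc}_r(t)$ is the answer to an extremal problem on hypergraph covers. Our main theorem determines the threshold in every case.

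\begin{theorem}\label{thm:main}
For all $t\ge r\ge2$ there are rational numbers $a$ and $b$, computable from $r$ and $t$, and constants $C,c>0$ such that for $G\sim\Gnp$,
\begin{enumerate}[label=\alph*)]
\item if $p<c\,n^{-a}(\log n)^b$, then w.h.p.\ $\tc_r(G)>t$, and
\item if $p>C\,n^{-a}(\log n)^b$, then w.h.p.\ $\tc_r(G)\le t$.
\end{enumerate}
\end{theorem}

The exponents come from a finite optimisation problem, described in Section~\ref{sec:adm}. We have no closed formula for them in general, but the problem can be solved by hand in the first open case. For three colours, the one threshold left undetermined in \cite{BB} is that for four trees. It was known to lie between $n^{-1/3+\eps}$ and $n^{-2/7+o(1)}$ for some $\eps>0$ \cite{thesis,BB}.

\begin{theorem}\label{thm:three}
The threshold for $\tc_3(\Gnp)\le4$ is $n^{-3/10}$.
\end{theorem}

\subsection*{The connection to surjective homomorphisms}

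Brada\v{c} and Buci\'c observed that all of these thresholds would be known if one could determine, for a fixed graph $F$ with loops allowed, when $\Gnp$ has a surjective homomorphism to $F$. They posed this as \cite[Question 5.2]{BB}. Two cases are degenerate and do not arise in the covering problem. If $F$ has no loop, then a homomorphism bounds the chromatic number, so $p=O(1/n)$. If a vertex of $F$ is adjacent to every vertex, itself included, then any independent set of size $|V(F)|$ yields a surjective homomorphism. We call all other graphs $F$ \emph{non-degenerate}.

\begin{theorem}\label{thm:hom}
For every non-degenerate graph $F$ there are rational numbers $a$ and $b$, computable from $F$, such that the threshold for $\Gnp$ to have no surjective homomorphism to $F$ is $n^{-a}(\log n)^b$.
\end{theorem}

Our starting point is taken from \cite{BB}, which builds on the bootstrapping arguments of \cite{KMNSS,BKS}. Large classes of a homomorphism must be pairwise adjacent, and taking common neighbours forces further classes to be large. A common neighbour is an extension by a single vertex. We show that the threshold is determined by extensions which are trees of bounded size, and that no other obstruction exists. Counting rooted extensions, and closing a set under the sparse and dense ones separately, are ideas from the work of Shelah and Spencer \cite{SS,Sp}.

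\medskip\noindent\textbf{Notation.} As in \cite{BB}, $p^*(n)$ is the \emph{threshold} for an increasing property if, for some constants $C,c>0$, the property holds with high probability (w.h.p.) when $p>Cp^*$ and fails w.h.p.\ when $p<cp^*$. Logarithms are natural. We write $e(U)$ for the number of edges inside $U$, and $e(U,U')$ for the number between two disjoint sets. Subtrees are non-empty, and $|T|$ is the number of vertices of $T$.

\medskip\noindent\textbf{Organisation of the paper.} Section~2 lists the results we quote. Section~3 describes the threshold and proves Theorems~\ref{thm:main} and~\ref{thm:hom}. Section~4 proves Theorem~\ref{thm:three}.

\section{Preliminaries}

We write the edges of an $r$-partite $r$-graph $H$ as vectors with one coordinate for each part. The cover number $\tau(H)$ is the least size of a vertex set meeting every edge. The \emph{intersection graph} $\Int(H)$ has vertex set $E(H)$, and two edges of $H$ are adjacent in it if they meet. In particular, each of its vertices has a loop. Let $\mathcal H_{r,t}$ be the finite family of $r$-partite $r$-graphs with $\tau(H)>t$ and at most $\binom{r+t}{r}+1$ vertices in each part.

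\begin{lemma}[{\cite[Lemmas 3.1 and 3.2]{BB}}]\label{lem:reduction}
A graph $G$ satisfies $\tc_r(G)>t$ if and only if it has a surjective homomorphism to $\Int(H)$ for some $H\in\mathcal H_{r,t}$.
\end{lemma}

The next two lemmas are needed only for three colours. Let
\[H^*=\{(1,0,0),(0,1,0),(0,0,1),(1,1,1)\}.\]
The automorphisms of $H^*$ act transitively on its edges. Any edge of a $3$-partite $3$-graph which meets all four edges of a copy of $H^*$ belongs to that copy \cite[Section 4]{BB}.

\begin{lemma}[{\cite[Lemma 4.1]{BB}}]\label{lem:intersecting}
If the edges of a $3$-partite $3$-graph pairwise meet, then they have a common vertex, or they all contain at least two of three fixed vertices from different parts, or they form a copy of $H^*$.
\end{lemma}

\begin{lemma}[{\cite[Observation 4.2]{BB}}]\label{lem:konig}
Let $H$ be a $3$-partite $3$-graph, let $i\in\{1,2,3\}$, and let $W$ be a set of at most $\tau(H)$ vertices. Then $H$ has $\tau(H)-|W|$ edges which avoid $W$ and are pairwise disjoint outside part $i$.
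\end{lemma}

We also use two standard inequalities for a random subset of a finite set whose elements are chosen independently (see \cite[Chapter 2]{JLR}). \emph{Harris's inequality} says that an increasing event and a decreasing event are non-positively correlated. For \emph{Janson's inequality}, fix a family of subsets and let $X$ count those which are contained in the random set. Then $\Prob(X=0)\le\exp(-(\E X)^2/2\bar\Delta)$. Here $\bar\Delta$ is the sum, over ordered pairs of intersecting members (equal or not), of the probability that both are contained in the random set.

\section{The connection to labelled trees}

Throughout this section $F$ is a fixed non-degenerate graph on $f$ vertices. We call its vertices \emph{types}, and put $M=2^{f(4^f+1)}$.

\subsection{Admissible cost functions}\label{sec:adm}

Let $N$ be a large real number and let $\sqrt{\log N}/N\le p\le1/\log N$. Put
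\[L=\log N,\qquad \alpha=\log(1/p),\qquad \beta=\log(Np),\qquad \delta_0=\alpha-\log L.\]
A \emph{cost function} is a map $d\colon V(F)\to[0,\alpha]$. It determines \emph{sizes} $s(x)=e^{-d(x)}/p\in[1,1/p]$. One should picture about $s(x)$ vertices of type $x$, so that a typical vertex has a neighbour of type $x$ with probability about $e^{-d(x)}$. For $X\subseteq V(F)$ we write $d(X)=\sum_{x\in X}d(x)$.

A \emph{labelled tree} is a tree $T$ with a set of \emph{labels} $X_v\subseteq V(F)$ at each vertex $v$. An \emph{assignment} of $T$ is a homomorphism $\varphi\colon T\to F$ such that each $\varphi(v)$ is adjacent to every member of $X_v$. It is a \emph{$\delta$-assignment} if it uses only types of cost at most $\delta$. The \emph{weight} of a subtree $T'$ is
\[w(T')=\sum_{v\in T'}\big(d(X_v)-\beta\big).\]
We also put
\[\mu(T')=\frac{e^{-w(T')}}{p}=N^{|T'|}p^{|T'|-1}\prod_{v\in T'}\prod_{x\in X_v}p\,s(x).\]
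This is roughly the expected number of copies of $T'$ in which each $v$ has neighbours of all the types in $X_v$. We call $T$ \emph{$\delta$-light} if all its labels have cost at least $\delta$ and all its subtrees have weight at most $\delta$. Such a tree should have about $e^{-\delta}/p$ disjoint copies, which is too many for the types of cost above $\delta$ to meet them all. This suggests the following definition.

\begin{defn}
A cost function is \emph{$(N,p)$-admissible} if the following hold.
\begin{enumerate}[label=A\arabic*)]
\item\label{A1} Any two types of cost $0$, equal or not, are adjacent.
\item\label{A2} For all $\delta\in[0,\delta_0]$, every $\delta$-light tree on at most $M$ vertices has a $\delta$-assignment.
\end{enumerate}
Let $p_F(N)$ be the supremum of those $p\in[\sqrt{L}/N,1/L]$ for which an $(N,p)$-admissible cost function exists.
\end{defn}

We will show that $p_F(n)$ is the threshold in Theorem~\ref{thm:hom}. First we determine its form.

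\begin{lemma}\label{lem:form}
There are rational numbers $a$ and $b$, computable from $F$, such that for all large $N$ we have $p_F(N)=N^{-a}(\log N)^b\le N^{-1/(f+1)}$.
\end{lemma}

\begin{proof}
Suppose $p=\sqrt L/N$. Give cost $0$ to one looped type $z$ and cost $\alpha$ to the others. A vertex with a label other than $z$ has weight at least $\alpha-\beta>\delta_0$. Hence every tree in \ref{A2} can be mapped entirely to $z$, and $p_F(N)$ is well defined.

Suppose $p>N^{-1/(f+1)}$, and let $d$ be any cost function. A single vertex labelled by all of $V(F)$ has weight at most $\min d+(f-1)\alpha-\beta\le\min d-\log L$. It is therefore $\delta$-light for some $\delta\in[0,\delta_0]$. It has no assignment, as $F$ is non-degenerate. So $p_F(N)\le N^{-1/(f+1)}$.

There are finitely many labelled trees on at most $M$ vertices. So the existence of an admissible function is expressed by a finite formula made of homogeneous linear inequalities with integer coefficients. Its free variables are $\log p$, $\log N$ and $\log\log N$, and its quantified variables are $\delta$ and the costs. Fourier--Motzkin elimination removes the quantifiers. Each remaining inequality either does not involve $p$, and then has constant truth value for large $N$, or compares $\log p$ with a value $-a\log N+b\log\log N$, where $a,b\in\mathbb Q$. For large $N$ these finitely many values come in a fixed order. The feasible values of $\log p$ thus form a fixed union of such points and of intervals between them, and the supremum is one of the points.
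\end{proof}

\subsection{From bounded trees to all trees}

The random graph will present us with trees of unbounded size, some of which have cheap labels. The next lemma handles both difficulties. For a vertex $v$ of a labelled tree, let $\omega(v)$ be the largest weight of a subtree containing $v$. The tree is \emph{stable} if every vertex $v$ satisfies $\omega(v)\le\delta_0$ and $\omega(v)\le d(x)$ for all $x\in X_v$.

\begin{lemma}\label{lem:stable}
If $d$ is admissible, then every stable tree has an assignment $\varphi$ with $d(\varphi(v))\le\max\{\omega(v),0\}$ for all $v$.
\end{lemma}

\begin{proof}
Let $T$ be a counterexample with the fewest vertices, and let $\delta\le\delta_0$ be the largest weight of a subtree. If $\delta\le0$, then each vertex on its own is $0$-light, and \ref{A2} and \ref{A1} give a $0$-assignment. So $\delta>0$. Since $\delta$-light trees are stable, every $\delta$-light tree smaller than $T$ has a $\delta$-assignment.

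\emph{Step 1: $w(T)=\delta$.} Suppose a proper subtree $T'$ has weight $\delta$. It is $\delta$-light, so we may fix a $\delta$-assignment of it. Each component $R$ of $T-T'$ has one vertex $u$ with a neighbour in $T'$. Add the type $y$ of this neighbour to $X_u$. A subtree $R'\ni u$ of $R$ had weight $w(R')=w(R'\cup T')-\delta\le0$. Its new weight is at most
\[w(R')+d(y)\le\min\{d(y),\,w(R'\cup T')\}.\]
Hence $R$ is now stable and $\omega$ has not increased. Applying the lemma to each $R$ completes the required assignment of $T$, a contradiction. So $w(T)=\delta$, and $T$ is a $\delta$-light tree with no $\delta$-assignment. By \ref{A2}, $|T|>M$.

\emph{Step 2: a repeatable segment.} Deleting an edge leaves two trees. For each of them, record the types which its end of the edge takes in its $\delta$-assignments. These are the two \emph{lists} of the edge, and they are non-empty. If two branches at a vertex had the same list, deleting one of them would leave a smaller $\delta$-light tree with no $\delta$-assignment. So $T$ has maximum degree at most $2^f$. As $|T|>M$, it contains a path with more than $4^f$ edges. We read this path from left to right. Two of its edges have the same left list and the same right list.

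Deleting these two edges leaves trees $T^-$, $S$ and $T^+$, in this order. Root $T^-$ and $T^+$ at the ends of the deleted edges. Deleting the path edges inside $S$ cuts it into $q\ge1$ \emph{blocks}, each rooted at a vertex of the path. Since $T$ has maximum weight among its subtrees, a subtree of a block which contains the root weighs no more than the block. The same is true of $T^-$ and $T^+$.

For $k\ge0$, form $T_k$ by putting $k$ copies of $S$ in a row between $T^-$ and $T^+$. The path through the roots is its \emph{spine}. The left list of a spine edge is determined by the previous left list and the block in between, and likewise for right lists. So both lists repeat periodically along the spine and agree with those in $T$. In particular, no $T_k$ has a $\delta$-assignment. If $w(S)\ge0$, then $w(T^-)+w(T^+)\le\delta$, so $T_0$ is $\delta$-light and smaller than $T$. This is impossible, so $w(S)=-\eps$ for some $\eps>0$.

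\emph{Step 3: an assignment of $T_3$.} A \emph{run} is a set of consecutive blocks in the infinite periodic sequence of blocks. Let $I$ be a run, possibly empty, of maximum weight $\rho\ge0$. As $\eps>0$, it has fewer than $q$ blocks. Let $J$ be the non-empty run between $I$ and the next copy of $I$, so that $w(J)=-\eps-\rho$. By the maximality of $I$, every run that begins where $J$ begins, or ends where $J$ ends, has weight at most $0$.

We have $\rho\le\delta$. This is clear if $I$ lies in one copy of $S$. Otherwise $J$ does, and then $T-J$ consists of two subtrees. This gives $w(J)\ge\delta-2\delta$, so $\rho<\delta$.

Take consecutive runs $I,J,I$ in $T_3$. Let $x$ be a cheapest type in the left list of the spine edge before $J$. Let $z$ be a cheapest type in the right list of the spine edge after $J$. Both cost at most $\delta$.

Consider the tree formed by $J$ and the following $I$, with the label $x$ added at its first root. Subtrees containing this root have weight at most $d(x)\le\delta$. Other subtrees meeting the spine have weight at most $\rho$, and the remaining ones have weight at most $\delta$. So this tree is stable, and it is smaller than $T$. Its last root has $\omega\le\max\{\rho,d(x)-\eps\}$. Hence there is a $\delta$-assignment giving the last root a type $x'$ with $d(x')\le\max\{\rho,d(x)-\eps\}$. Now $x'$ lies in the left list of the next spine edge, which by periodicity is the list $x$ was chosen from. Thus $d(x)\le d(x')$, and therefore $d(x)\le\rho$. The mirror image of this argument, using $J$ and the preceding $I$, gives $d(z)\le\rho$.

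Finally, take $J$ alone, with $x$ added at its first root and $z$ at its last. A subtree containing the first root but not the last has weight at most $d(x)$. In the opposite case the weight is at most $d(z)$. A subtree containing both has weight at most
\[d(x)+d(z)-\eps-\rho\le\min\{d(x),d(z)\}.\]
All other subtrees have weight at most $\delta$. So this tree is stable too, and it has a $\delta$-assignment. By the choice of $x$ and $z$ this extends to a $\delta$-assignment of $T_3$, a contradiction.
\end{proof}

\subsection{Below the threshold}

\begin{proposition}\label{prop:below}
There is a constant $C=C(F)$ with the following property. If $N=Cn$ and an $(N,p)$-admissible cost function exists, then w.h.p.\ $G\sim\Gnp$ has a surjective homomorphism to $F$.
\end{proposition}

\begin{proof}
Fix an admissible $d$. By Lemma~\ref{lem:form}, $p\le N^{-1/(f+1)}$. Let $L=m_0<m_1<\dots<m_k=1/p$ consist of $L$, $1/p$ and the sizes $s(x)$ between them, so $k\le f+1$. We start with one vertex of each type. We then assign types to layers $D_1,\dots,D_k$, each holding the vertices most constrained by the previous layers.

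Given disjoint vertex sets $S,D_1,\dots,D_i$ with $|S|=f$, a set $U$ disjoint from them, and $m\in[L,1/p]$, define
\[\Lambda_m(U)=\Big(\frac Nm\Big)^{|U|}(pm)^{e(U)}\,p^{e(U,S)}\prod_{j=1}^i(pm_j)^{e(U,D_j)}.\]
For disjoint $U$ and $U'$ we have
\begin{equation}\label{eq:union}
\Lambda_m(U\cup U')=\Lambda_m(U)\Lambda_m(U')(pm)^{e(U,U')}.
\end{equation}
In particular, $\Lambda_m$ is multiplicative over the components of $G[U]$.

Suppose that the sets are fixed, that $|U|\le m$ and that $|D_j|\le m_j$ for all $j$. A pair whose presence multiplies $\Lambda_m(U)$ by $\theta$ contributes a factor $1-p+p/\theta\le e^{p/\theta}$ to $\E[1/\Lambda_m(U)]$. With $A=e^{2f+2}$, this gives
\begin{equation}\label{eq:moment}
\Prob\big(\Lambda_m(U)\le1\big)\le\E\big[1/\Lambda_m(U)\big]\le(Am/N)^{|U|}.
\end{equation}
If we also require $h$ given pairs inside $U$ to be edges, the same computation gives an extra factor $m^{-h}$. Put $\eta=A/C$, which we may take as small as we like. Summed over all $U$ of size $u$, the bound \eqref{eq:moment} is at most $(\eta m)^u/u!$.

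Call $(S,D_1,\dots,D_i)$, where $0\le i\le k$, a \emph{tower} if for each $j\le i$ we have $|D_j|\le m_j$ and $\Lambda_{m_j}(D_j)\le1$ with respect to $(S,D_1,\dots,D_{j-1})$.

\begin{claim}\label{cl:gap}
W.h.p.\ the following holds for every tower $(S,D_1,\dots,D_i)$ and every $m\in[m_i,1/p]$ which is an integer or one of the $m_j$. Each set $U$ outside the tower with $m/2\le|U|\le m$ has $\Lambda_m(U)>1$.
\end{claim}

\begin{proof}
The conditions on $D_1,\dots,D_i$ and $U$ involve disjoint sets of pairs, so they are independent. For given $i$ and $m$, the expected number of violations is at most
\[n^f\prod_{j=1}^ie^{\eta m_j}\sum_{u\ge m/2}\frac{(\eta m)^u}{u!}\le e^{(f+k\eta)m}\cdot2(2e\eta)^{m/2}\le e^{-m}\]
if $\eta$ is small. As $m\ge L$, the sum over $i$ and $m$ tends to $0$.
\end{proof}

\begin{claim}\label{cl:seeds}
W.h.p.\ there is an independent set $S$ of size $f$ such that, with respect to $(S)$, every non-empty set $U$ outside $S$ with $|U|\le L$ has $\Lambda_L(U)>1$.
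\end{claim}

\begin{proof}
All sets $U$ in this proof have size at most $L$. Let $\Lambda^0(U)=(N/L)^{|U|}(pL)^{e(U)}$. If $U$ is connected and $e(U)\le|U|$, then $\Lambda^0(U)>1$ because $Np>1$. Any other connected set of size $u$ contains one of at most $u^{u+2}$ graphs with $u+1$ edges. So the expected number of such sets with $\Lambda^0\le1$ is at most
\[\sum_{u}\frac{(\eta L)^u}{u!}\,u^{u+2}L^{-u-1}=O(1/L).\]
Thus w.h.p.\ $\Lambda^0(U)>1$ for all non-empty $U$.

Let $\gamma=1/(3f+3)$, and fix $R=\lceil N^\gamma\rceil$ disjoint $f$-sets, the \emph{candidates}. Let $Q$ be their union, let $V_0$ be its complement, and let $G_0=G[V_0]$. Since $R^2p=o(1)$, w.h.p.\ $Q$ is independent. Consider pairs consisting of a candidate $S$ and a connected set $U$ outside $S$ which meets $Q$ and has $\Lambda_L(U)\le1$. Summing over spanning trees of $U$, we see that their expected number is at most
\[R\sum_u\frac{|Q|\,n^{u-1}}{(u-1)!}\,u^{u-2}L^{1-u}\Big(\frac{AL}N\Big)^u=O(R^2L/N)=o(1).\]
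Call a candidate \emph{clean} if $\Lambda_L(U)>1$ for all non-empty $U\subseteq V_0$ with $|U|\le L/2$. By the last estimate, Claim~\ref{cl:gap} and multiplicativity, it suffices to find a clean candidate. Given $G_0$, the candidates are clean independently and with a common probability $\pi$. We show that w.h.p.\ $\pi\ge N^{-2\eta}/4$. If $\eta<\gamma/2$, then $R\pi\to\infty$ and the claim follows.

Fix a candidate $S$. Among the sets $U\subseteq V_0$ minimising $\Lambda_L$, let $U^*$ be a largest one. Then $\Lambda_L(U^*)\le\Lambda_L(\emptyset)=1$, so w.h.p.\ $|U^*|<L/2$ by Claim~\ref{cl:gap}. Let
\[Z=\sum_{U\subseteq V_0}\Prob\big(\Lambda_L(U)\le1\mid G_0\big),\]
so that $\E Z\le e^{\eta L}=N^\eta$. By Markov's inequality, w.h.p.\ $G_0$ satisfies $Z\le N^{2\eta}$ and $\Prob(|U^*|<L/2\mid G_0)\ge1/2$. We condition on such a $G_0$ in which also $\Lambda^0>1$ on all non-empty sets.

If $|U^*|<L/2$, then deleting the edges between $S$ and $U^*$ makes $S$ clean. Indeed, let $U\subseteq V_0$ be non-empty with $|U|\le L/2$. By \eqref{eq:union} and $pL\le1$, its value after the deletion is at least
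\[\Lambda^0(U\cap U^*)\cdot\frac{\Lambda_L(U^*\cup U)}{\Lambda_L(U^*)}.\]
Both factors are at least $1$. The first exceeds $1$ if $U$ meets $U^*$, and the second does if $U\not\subseteq U^*$.

For a fixed $U$, let $\mathcal E_U$ be the event that deleting the edges between $S$ and $U$ leaves $S$ clean. It is independent of those edges, and hence of $\Lambda_L(U)$. Moreover $\pi\ge(1-p)^{fL}\Prob(\mathcal E_U)\ge\Prob(\mathcal E_U)/2$. Summing over the possible values $U$ of $U^*$ gives $1/2\le2\pi Z$, as required.
\end{proof}

Assume that the conclusions of both claims hold, and let $\varphi$ map $S$ bijectively to $V(F)$. For $i=0,\dots,k$ we build a tower $(S,D_1,\dots,D_i)$ and extend $\varphi$ to a homomorphism on it. We maintain that $s(\varphi(v))\ge m_j$ for $v\in D_j$, and that
\begin{equation}\label{eq:inv}
\Lambda_{m_i}(U)>1\quad\text{for all non-empty $U$ outside the tower with $|U|\le m_i$.}
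\end{equation}
For $i=0$ this is Claim~\ref{cl:seeds}.

Suppose stage $i$ is complete, and let $T$ be an induced tree outside the tower. Label each of its vertices by the types of its neighbours in the tower. For a subtree $T'$, the number $\mu_0(T')=m\Lambda_m(V(T'))$ does not depend on $m$. We claim that
\begin{equation}\label{eq:extend}
\text{if $\mu_0(T')>m_i$ for all subtrees $T'$, then $T$ is stable and $\mu(T')>m_i$ for all $T'$.}
\end{equation}
An edge from $T'$ to a tower vertex of type $x$ contributes to $\mu_0(T')$ a factor at most $p\min\{m_i,s(x)\}\le1$. The label $x$ contributes $p\,s(x)$ to $\mu(T')$. Hence $\mu(T')\ge\mu_0(T')>m_i\ge L$, and $\mu(T')\ge\mu_0(T')s(x)/m_i>s(x)$ for every label $x$ in $T'$. These inequalities give $w(T')\le\delta_0$ and $w(T')\le d(x)$, which proves \eqref{eq:extend}.

If $i<k$, consider the sets of size at most $m_{i+1}$ outside the tower. Among those minimising $\Lambda_{m_{i+1}}$, let $D$ be a largest one. Every component of $G[D]$ has $\Lambda_{m_{i+1}}\le1$, and $|D|<m_{i+1}/2$ by Claim~\ref{cl:gap}. Let $U\subseteq D$ be non-empty and connected, and put $m=\max\{m_i,|U|\}\le m_{i+1}$. Then $\Lambda_m(U)>1$, by \eqref{eq:inv} or by Claim~\ref{cl:gap}. If $G[U]$ contains a cycle, then $e(U)\ge|U|$, so $\Lambda_{m_{i+1}}(U)\ge\Lambda_m(U)>1$ and $U$ is not a component. Therefore $G[D]$ is a forest, and all its subtrees have $\mu_0>m_i$.

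By \eqref{eq:extend} and Lemma~\ref{lem:stable}, $\varphi$ extends to $D$ using types of size greater than $m_i$. These types have size at least $m_{i+1}$. Put $D_{i+1}=D$. By \eqref{eq:union}, the value of a set $U$ with respect to the new tower is $\Lambda_{m_{i+1}}(D\cup U)/\Lambda_{m_{i+1}}(D)$. For $1\le|U|\le m_{i+1}/2$ this exceeds $1$ by the choice of $D$. Claim~\ref{cl:gap} deals with the larger sets, so \eqref{eq:inv} holds for $i+1$.

After stage $k$, every vertex outside the tower has $\mu_0>1/p$ by \eqref{eq:inv}. By \eqref{eq:extend} and Lemma~\ref{lem:stable}, it can be given a type of cost $0$ which is adjacent to the types of its neighbours in the tower. By \ref{A1}, the resulting map is a homomorphism on all of $G$.
\end{proof}

\subsection{Above the threshold}

A union bound over all possible classes of a homomorphism would lose a logarithmic factor. We avoid this by using only sets which are grown from single vertices, since few such sets are present in the graph.

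\begin{proposition}\label{prop:above}
There is a constant $C=C(F)$ with the following property. If $N=n/C$, $\sqrt L/N\le p\le1/L$, and no $(N,p)$-admissible cost function exists, then w.h.p.\ $G\sim\mathcal G(n,Cp)$ has no surjective homomorphism to $F$.
\end{proposition}

\begin{proof}
Implicit constants depend on $F$ but not on $C$, which we take to be large. Let $V(G)=\{1,\dots,n\}$. The \emph{levels} are the members of $\cM=\{2^{-j}/p:j=0,1,2,\dots\}\cap[L,\infty)$. We maintain sizes $s(x)\in\{1\}\cup\cM$ and disjoint vertex sets $A_x$ with $|A_x|=\lceil s(x)\rceil$. Initially $s\equiv1$, and the $f$ vertices in these sets are the \emph{seeds}.

\emph{Tasks.} A \emph{task at level $m$} is a labelled tree $T$ on at most $M$ vertices such that all labels have size at most $m$ and all subtrees have $\mu\ge m/2$. For numbers $N_v\le N$, put $\mu^*(T')=\mu(T')\prod_{v\in T'}(N_v/N)$. Start from $N_v=N$. Decrease the $N_v$ one at a time, in a fixed order, as far as possible subject to $\mu^*\ge m/2$ on all subtrees. Then every vertex lies in a \emph{tight} subtree, that is, one with $\mu^*=m/2$.

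The union of two intersecting tight subtrees is tight, because
\[\mu^*(T'\cup T'')=\mu^*(T')\mu^*(T'')/\mu^*(T'\cap T'')\le m/2.\]
Two disjoint tight subtrees cannot be adjacent, as their union would have $\mu^*=pm^2/4<m/2$. Hence $\mu^*(T)=m/2$. Also $N_v\ge\mu^*(v)\ge m/2$ for all $v$.

A \emph{placement} of the task is an injection $v\mapsto u_v\in V(G)$ with $u_v\le CN_v$. It is \emph{present} if it maps the edges of $T$ to edges of $G$ and each $u_v$ has a neighbour in $A_x$ for every $x\in X_v$. The expected number of present placements avoiding the sets $A_x$ is at most $C^{O(1)}\mu^*(T)\le C^{O(1)}m$.

\emph{Records.} A \emph{step at level $m$} chooses a task at level $m$ and lists an unordered family of $f\lceil m\rceil$ placements of it. These must be disjoint from each other, from the seeds and from all placements listed earlier. The step then picks a type $y$ with $s(y)<m$, replaces $A_y$ by $\lceil m\rceil$ vertices of these placements, and sets $s(y)=m$.

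A \emph{record at level $m$} consists of the seeds and a sequence of steps with non-decreasing levels at most $m$. It may end with an \emph{unfinished} step at level $m$, which has a task and fewer than $f\lceil m\rceil$ placements. Records are defined without reference to $G$. A record is \emph{present} if all its placements are.

A record has at most $f+1$ steps at each level. So the levels of its steps sum to $O(m)$, and it involves $O(m)$ vertices. Its placements depend on disjoint sets of pairs, so they are present independently. In the expected number of present records at level $m$, the seeds contribute a factor $n^f=e^{O(m)}$. For a step at level $m'$ there are $e^{O(m')}$ choices for the task, the type $y$ and the subset $A_y$ of the placed vertices. Its placements contribute at most
\[\sum_{h\le f\lceil m'\rceil}\frac{(C^{O(1)}m')^h}{h!}\le e^{O(m'\log C)}.\]
The choice of the number of steps at each level is absorbed by these factors. Thus the expected number of present records at level $m$ is $e^{O(m\log C)}$.

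We say that a record at level $m$ is \emph{stuck} in either of the following situations.
\begin{enumerate}[label=(\roman*)]
\item It has an unfinished step, and no present placement of that task avoids the vertices of the record.
\item We have $m=1/p$, and for some types $x,y$ of size $1/p$, possibly equal, no edge of $G$ has one end in $A_x$ and the other in $A_y$.
\end{enumerate}
For a fixed record, (ii) has probability at most $f^2e^{-Cm/4}$.

For (i), recall that $N_v\ge m/2$ and that the record has $O(m)$ vertices. Going through the vertices $v$ of the task in increasing order of $N_v$, we can choose disjoint sets $U_v\subseteq[1,CN_v]$ which avoid the record and have size $\lfloor CN_v/2M\rfloor$. Call $u\in U_v$ \emph{active} if it has a neighbour in $A_x$ for all $x\in X_v$. This has probability at least $\prod_{x\in X_v}(p\,s(x)/2)$. These events and the edges between the sets $U_v$ are mutually independent.

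For an induced subforest $T'$ of $T$, let $\nu(T')$ be the expected number of its copies in which each $v$ is an active vertex of $U_v$. For a subtree we have
\[\nu(T')\ge\Big(\frac C{2^{f+2}M}\Big)^{|T'|}\mu^*(T')=\Omega(Cm).\]
Since $\nu$ is multiplicative over components, $\nu(T')=\Omega(Cm)$ for all non-empty induced subforests. In Janson's inequality we have $\bar\Delta\le\sum_{T'}\nu(T)^2/\nu(T')$, where the sum runs over these fewer than $2^M$ subforests. So (i) has probability $e^{-\Omega(Cm)}$.

Being present is an increasing event and being stuck is a decreasing one. By Harris's inequality, the expected number of records which are present and stuck is at most $\sum_{m\in\cM}e^{O(m\log C)-\Omega(Cm)}=o(1)$. We may therefore assume that there are none.

\emph{Extracting a cost function.} Suppose $\varphi$ is a surjective homomorphism from $G$ to $F$. Choose one seed of each type. We will maintain $A_x\subseteq\varphi^{-1}(x)$. Go through the levels $m$ in increasing order. As long as some task at level $m$ has no assignment using only types of size at least $m$, make a step with that task as follows. Since no present record is stuck, we can list $f\lceil m\rceil$ present placements one by one. On each of them $\varphi$ gives an assignment of the task, and so uses a type of size less than $m$. Some such type $y$ occurs in at least $\lceil m\rceil$ placements, and we take the new $A_y$ from its vertices. Each level ends after at most $f$ steps.

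We check that the final sizes define an admissible cost function, which is the desired contradiction. Condition \ref{A1} holds because (ii) fails. For \ref{A2}, let $T$ be a $\delta$-light tree on at most $M$ vertices, with $\delta\in[0,\delta_0]$. Let $m$ be the smallest level with $m\ge e^{-\delta}/p$, so that $m/2<e^{-\delta}/p$. The labels of $T$ have final size at most $m$, so their sizes did not change after level $m$. Hence $T$ was a task when level $m$ ended, and it had an assignment using types of size at least $m$. Sizes never decrease, so this is a $\delta$-assignment.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:hom}]
Deleting edges preserves the existence of a surjective homomorphism. By Proposition~\ref{prop:below}, one exists w.h.p.\ when the edge probability is at most $p_F(Cn)/2$. By Proposition~\ref{prop:above}, w.h.p.\ none exists when it is at least $2Cp_F(n/C)$, where $C$ now denotes the constant of that proposition. By Lemma~\ref{lem:form}, both quantities are $\Theta(p_F(n))$. This proves Theorem~\ref{thm:hom}.

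If $H\in\mathcal H_{r,t}$ and $t\ge r$, then no edge of $H$ meets all the edges, so $\Int(H)$ is non-degenerate. By Lemma~\ref{lem:reduction}, the threshold for $\tc_r(\Gnp)\le t$ is
\begin{equation}\label{eq:formula}
\max_{H\in\mathcal H_{r,t}}p_{\Int(H)}(n).
\end{equation}
The family is finite and non-empty, so Theorem~\ref{thm:main} follows from Lemma~\ref{lem:form}.
\end{proof}

\section{Three colours}

We now evaluate \eqref{eq:formula} for $r=3$ and $t=4$. The types are the edges of a $3$-partite $3$-graph $H$, and adjacent types are edges which meet. Theorem~\ref{thm:three} follows from the two lemmas below, in which $N$ is large and $\sqrt L/N\le p\le1/L$.

We denote vertices in each part by integers, and write $c=(0,0,0)$ and $c'=(1,1,1)$. An edge \emph{meets} a set of edges if it meets each member of the set.

\begin{lemma}\label{lem:example}
There is an $H\in\mathcal H_{3,4}$ such that $\Int(H)$ has an $(N,p)$-admissible cost function whenever $p<N^{-3/10}$.
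\end{lemma}

\begin{proof}
Let each part be $\{0,1,2,3,4\}$. Let $K$ consist of all vectors with at least two zeros, and write $k_i(u)$ for the one with $u$ in part $i$ and zeros elsewhere. The edges of $H$ are those of $K$, the edge $c'$, and
\[
\begin{array}{lll}
a_1=(2,1,1), & a_2=(1,2,1), & a_3=(1,1,2),\\
b_1=(0,3,3), & b_2=(3,0,3), & b_3=(3,3,0),\\
g_1=(0,1,1), & g_2=(0,1,3), & g_3=(0,3,1).
\end{array}
\]
A cover of $K$ by at most four vertices contains the zeros of two parts. Let $i$ be the third part. These two zeros miss $b_i,a_1,a_2,a_3$, which need three more vertices. So $\tau(H)\ge5$.

Let $h$ equal $0$ on $K$, $1$ on $c'$, $2$ on the $g_i$, and $3$ on the $a_i$ and $b_i$. We call the last six edges \emph{heavy}. Put $d=\alpha h/3$. The edges of $K$ pairwise meet, so \ref{A1} holds.

The \emph{direction} of $b_i$ or $g_i$ is the position of its zero, so every $g_i$ has direction $1$. The edge $c$ meets every set of edges which contains no $a_i$ and does not contain $c'$. The edge $k_i(u)$ meets a set $X$ provided that $X$ has no edge of direction $i$ and all edges of $X\cap\{a_1,a_2,a_3,c'\}$ have $u$ in part $i$. We deduce four facts.
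\begin{enumerate}[label=(\roman*)]
\item \emph{If $h(X)\le7$, then some edge of $K$ meets $X\cup\{c'\}$.} If $X$ contains two, one or none of the $a_i$, then at most zero, one or two directions occur in $X$, respectively. These $a_i$ all agree with $c'$ in one, two or three parts, respectively. So some $k_i(1)$ works.
\item \emph{Any two heavy edges and one $g_i$ are met by an edge of $K\cup\{c'\}$.} For two of the $a_j$ use $c'$. Otherwise an edge of $K$ works.
\item \emph{Any two heavy edges are met by an edge of $K\cup\{g_1\}$ with $0$ in part $1$.} For two of the $a_j$ use $g_1$, and for two of the $b_j$ use $c$. For $a_\ell$ and $b_j$ use a suitable $k_i(u)$ with $i\in\{2,3\}\setminus\{j\}$.
\item \emph{Any three heavy edges are met by an edge with $h\le2$.} For $a_1,a_2,a_3$ use $c'$. For $b_i,a_j,a_\ell$ with $i,j,\ell$ distinct use $g_i$. Otherwise an edge of $K$ works.
\end{enumerate}

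Define the \emph{score} of a subtree to be $\sigma(T')=\sum_{v\in T'}(h(X_v)-7)$. The assumption on $p$ says that $\beta<7\alpha/3$, so $w(T')>\alpha\sigma(T')/3$. Let $T$ be $\delta$-light with $0\le\delta\le\delta_0$, and put $j=\lceil3\delta/\alpha\rceil-1\le2$. Then all subtrees have score at most $j$ and all labels have $h\ge j+1$. It suffices to find an assignment using types with $h\le\max\{j,0\}$.

If $j\le0$, apply (i) at every vertex. If $j=1$, the vertices of score $1$ are pairwise non-adjacent, and each is labelled by two heavy edges and one $g_i$. Apply (ii) to them and (i) to all other vertices.

Now let $j=2$, so that all labels are heavy. A vertex with at most one label can be given $k_2(1)$ or $k_3(1)$. Both of these meet every edge with $h\le2$, so we may delete such vertices. Each remaining vertex has three labels and score $2$, or two labels and score $-1$. The former are pairwise non-adjacent, and we give them types using (iv).

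We maintain that every component formed by the assigned vertices has score $2$. An unassigned vertex then has at most one assigned neighbour, since two would give a subtree of score $3$. Call an unassigned vertex \emph{exposed} if it has an assigned neighbour of type $g_1$, $g_2$ or $g_3$. While two exposed vertices are adjacent, give them both types using (iii). The four types involved share the zero of part $1$, and two components merge into one of score $2+2-1-1=2$. When no two exposed vertices are adjacent, apply (ii) to the exposed vertices and (i) to the other unassigned ones. A type given by (i) meets all of $K\cup\{c'\}$, so this completes the assignment.
\end{proof}

\begin{lemma}\label{lem:upper}
If $H$ is a $3$-partite $3$-graph with $\tau(H)\ge5$ and $p>N^{-3/10}$, then $\Int(H)$ has no $(N,p)$-admissible cost function.
\end{lemma}

\begin{proof}
Suppose that $d$ is admissible, and let $K$ be the set of edges of cost $0$. Put $\lambda=\beta-2\alpha=\log(Np^3)$. Then $3\lambda>\alpha$ and $\lambda\ge\log L$. Applying \ref{A2} to a single vertex shows that any two edges are met by an edge of $K$. It also shows that any three edges $e,e',e''$ are met by an edge of cost at most $\max\{0,d(e)-\lambda\}$, as we may assume that $e$ is the cheapest of them. This has the following consequence.
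\begin{itemize}
\item[$(*)$] If $\cK\supseteq K$ and $g$ is a cheapest edge outside $\cK$, then $g$ and any two edges are met by an edge of $\cK$.
\end{itemize}

We first show that the vertices can be named so that
\begin{enumerate}[label=P\arabic*)]
\item\label{P1} every edge of $K$ has at least two zeros or equals $c'$, and
\item\label{P2} every edge of $H$ with no zero has at least two ones.
\end{enumerate}
By \ref{A1}, Lemma~\ref{lem:intersecting} applies to $K$. We go through its three cases.

Suppose that all edges of $K$ contain a vertex $z$, say in part $1$. Let $\cK$ be the set of edges containing $z$, and let $g$ be as in $(*)$. Lemma~\ref{lem:konig} gives two edges which avoid $z$ and the last two vertices of $g$, and which are disjoint outside part $1$. No edge containing $z$ meets both of them and $g$. So this case does not occur.

Suppose next that all edges of $K$ have at least two zeros, so that \ref{P1} holds. Let $\cK$ be the set of edges with at least two zeros, and let $g$ be as in $(*)$. For each $i$, Lemma~\ref{lem:konig} gives two edges with no zero which are disjoint outside part $i$. An edge of $\cK$ meeting both has its non-zero entry in part $i$. If $g$ had its one zero in part $i$, such an edge would miss $g$. Hence $g$ has no zero. By $(*)$, it shares a common vertex with any two edges that have no zero. If one of those edges met $g$ in a single vertex, then this vertex and the three zeros would cover $H$. So \ref{P2} holds once we name $g=c'$.

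Suppose finally that $K$ is a copy of $H^*$, and let $g$ be a cheapest edge outside $K$. It misses some edge of $K$. We may name the vertices so that $K=H^*$ and $g$ misses $c'$, which gives \ref{P1}. An edge $e$ violating \ref{P2} misses two further edges of $K$. Since $\tau(H)>3$, some edge $e'$ misses the fourth. Then $g,e,e'$ contradict $(*)$.

So \ref{P1} and \ref{P2} hold. From now on let $\cK\supseteq K$ consist of the edges which have at least two zeros or equal $c'$. Call an edge an \emph{$i$-neighbour} of $c'$ if it has an entry outside $\{0,1\}$ in part $i$ and ones elsewhere. As $\tau(H)\ge5$, for each $i$ some edge $a_i$ avoids the three zeros and the vertex $1$ of part $i$. By \ref{P2} it is an $i$-neighbour of $c'$. Likewise, some edge $b_i$ avoids the vertices $0$ and $1$ in both parts other than $i$. By \ref{P2} it has $0$ in part $i$. We note the following.
\begin{itemize}
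\item[$(**)$] If $i,j,\ell$ are distinct, then no edge of $\cK$ meets $b_i$, a $j$-neighbour of $c'$ and an $\ell$-neighbour of $c'$.
\end{itemize}
Indeed, the only edges of $\cK$ which can meet the last two are $c'$ and the edge with $1$ in part $i$ and zeros elsewhere. Both miss $b_i$.

Let $g$ be a cheapest edge outside $\cK$. Some edge of cost at most $\max\{0,\alpha-\lambda\}$ meets $b_1,a_2,a_3$. By $(**)$ it is outside $\cK$, so
\[0<d(g)\le\alpha-\lambda<2\lambda.\]
If $g$ had no zero, then it would be a $j$-neighbour of $c'$ for some $j$, and $(*)$ would contradict $(**)$. So $g$ has exactly one zero, say in part $1$.

Consider two adjacent vertices labelled by $\{g,a_2,a_3\}$ and $\{g,b_2,b_3\}$. Each has weight at most $d(g)-\lambda$, and together they have weight at most $2d(g)-2\lambda<d(g)$. All labels lie outside $\cK$, so they cost at least $d(g)$. Hence this tree is $\delta$-light for some $\delta$ with $0\le\delta<d(g)\le\delta_0$. By \ref{A2} it has an assignment with both types in $\cK$. The only edge of $\cK$ which can meet $g,a_2,a_3$ is $c'$, and the only one which can meet $g,b_2,b_3$ is $c$. These two edges are disjoint, a contradiction.
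\end{proof}

\section{Concluding remarks and open problems}

We have determined the threshold for $\tc_r(\Gnp)\le t$ for all $t\ge r\ge2$: it is given by \eqref{eq:formula}. For three colours, Theorem~\ref{thm:three} supplies the missing entry in the table of \cite{BB}. The other entries below are from \cite{thesis,BB,BKS}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
$t$ & $3$ & $4$ & at least $5$\\ \hline
threshold for $\tc_3(\Gnp)\le t$ & $(\log n/n)^{1/4}$ & $n^{-3/10}$ & $(\log n/n)^{1/3}$
\end{tabular}
\end{center}

The proofs also explain the logarithmic factors. They enter only through the bound $\delta\le\delta_0$, which reflects the freedom to choose one starting vertex of each type. The obstruction in Lemma~\ref{lem:upper} is a tree which multiplies the size of an already large class by about $n^3p^{10}$. A choice of starting vertices cannot avoid it, and so no logarithm appears.

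Evaluating \eqref{eq:formula} by exhaustive search is impractical even for small parameters, and our results do not improve the known estimates as $r\to\infty$. For $t=r$, the exponent in Theorem~\ref{thm:main} is still only known to satisfy $\Omega(2^r/\sqrt r)\le1/a\le2^r$ \cite{BKS}. Theorem~\ref{thm:three} shows that $1/a$ need not be an integer, but it is one in the two known cases with $t=r$.

\begin{question}
Is the threshold for $\tc_r(\Gnp)\le r$ always of the form $(\log n/n)^{1/k}$ for an integer $k$? What is it for $r=4$?
\end{question}

Finally, one can ask whether the two constants in Theorem~\ref{thm:main} can be taken arbitrarily close to each other.

\begin{question}
Is the threshold for $\tc_3(\Gnp)\le4$ sharp?
\end{question}

\begin{thebibliography}{99}

\bibitem{BD} D.~Bal and L.~DeBiasio, \emph{Partitioning random graphs into monochromatic components}, Electron. J. Combin. \textbf{24} (2017), P1.18.

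\bibitem{thesis} D.~Brada\v{c}, \emph{Covering random graphs by monochromatic trees}, Master thesis, ETH Z\"urich, 2021.

\bibitem{BB} D.~Brada\v{c} and M.~Buci\'c, \emph{Covering random graphs with monochromatic trees}, Random Structures Algorithms \textbf{62} (2023); arXiv:2109.02569.

\bibitem{BKS} M.~Buci\'c, D.~Kor\'andi and B.~Sudakov, \emph{Covering graphs by monochromatic trees and Helly-type results for hypergraphs}, Combinatorica \textbf{41} (2021), 319--352.

\bibitem{DP} F.~Di Braccio and V.~Patel, \emph{Monochromatic cycle partitions of $r$-edge-coloured graphs with high minimum degree}, arXiv:2601.22117.

\bibitem{FPS} C.~Fern\'andez, M.~Pavez-Sign\'e and M.~Stein, \emph{Monochromatic partitions in 2-edge-coloured bipartite graphs}, Electron. J. Combin. \textbf{33} (2026), P1.6.

\bibitem{GG} L.~Gerencs\'er and A.~Gy\'arf\'as, \emph{On Ramsey-type problems}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{10} (1967), 167--170.

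\bibitem{Gy} A.~Gy\'arf\'as, \emph{Vertex covers by monochromatic pieces: a survey of results and problems}, Discrete Math. \textbf{339} (2016), 1970--1977.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KMMS} Y.~Kohayakawa, W.~Mendon\c{c}a, G.~O.~Mota and B.~Sch\"ulke, \emph{Covering 3-edge-colored random graphs with monochromatic trees}, SIAM J. Discrete Math. \textbf{35} (2021), 1447--1459.

\bibitem{KMS} Y.~Kohayakawa, G.~O.~Mota and M.~Schacht, \emph{Monochromatic trees in random graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 191--208.

\bibitem{KMNSS} D.~Kor\'andi, F.~Mousset, R.~Nenadov, N.~\v{S}kori\'c and B.~Sudakov, \emph{Monochromatic cycle covers in random graphs}, Random Structures Algorithms \textbf{53} (2018), 667--691.

\bibitem{LY} X.-C.~Liu and X.~Yang, \emph{Exact three-component covers in 2-coloured random bipartite graphs}, arXiv:2609.17567.

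\bibitem{OAI} OpenAI, \emph{A counterexample to Ryser's covering conjecture}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{SS} S.~Shelah and J.~Spencer, \emph{Zero-one laws for sparse random graphs}, J. Amer. Math. Soc. \textbf{1} (1988), 97--115.

\bibitem{Sp} J.~Spencer, \emph{Threshold functions for extension statements}, J. Combin. Theory Ser. A \textbf{53} (1990), 286--305.

\end{thebibliography}

\end{document}
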